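\documentclass[twoside]{article}
\usepackage[letterpaper,left=3.2cm,right=3.2cm,top=3.2cm,bottom=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection.}{0.5em}{}
\titleformat*{\subsection}{\itshape}
\setlist{noitemsep,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\kn}{k\cdot n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
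\newcommand{\cM}{\mathcal{M}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Optimal Insulation on Lipschitz Domains:\\ the Thin-Layer Limit for Measurable Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $\Gamma(L^2(\R^d))$-limit (as $\eps\to0^+$) of the heat loss of a body $\Omega\subseteq\R^d$ that is coated, along a boundary part $\Gamma_I$, by a layer of conductivity $\eps$ and thickness $\eps\dd$. The limit was known for $C^{1,1}$ or piece-wise flat $\Gamma_I$ and Lipschitz continuous, uniformly positive $\dd$. We treat every bounded Lipschitz domain and every measurable $\dd\ge0$. No condition on the geometry is needed. For rough $\dd$, however, the known formula is false: $\dd$ must be replaced by the supremum $\dd_*$ of its $H^1$-minorants, and a Dirichlet condition in the sense of capacity appears where $\dd_*$ vanishes. We also prove that optimization over all measurable layers of volume at most $\eps m$ commutes with the limit, find the shape of optimal layers up to a volume $o(\eps)$, and give a criterion for a single distribution to be asymptotically optimal.
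\end{abstract}

{\small\noindent\emph{Keywords:} optimal insulation; Lipschitz domain; reinforcement; capacity; $\Gamma$-convergence

\noindent\emph{AMS MSC (2020):} 31C15; 35B40; 35J25; 49J45; 49Q10; 80A19}

\section{Introduction}

This paper is about a thermally conducting body $\Omega\subseteq\R^d$, $d\ge2$, a part $\Gamma_I$ of whose boundary is covered by a thin layer $\Sigma_\eps^\dd$ of insulating material. The material has conductivity $\eps>0$, and the layer has thickness $\eps\dd$ for a \emph{distribution function} $\dd\colon\Gamma_I\to[0,+\infty)$. Given a heat source $f$, the temperature minimizes the \emph{heat loss}
\begin{align}\label{intro:Eeps}
\tfrac12\|\nabla v\|_\Omega^2+\tfrac\eps2\|\nabla v\|_{\Sigma_\eps^\dd}^2-(f,v)_\Omega
\end{align}
among the functions that vanish beyond the layer. In Buttazzo's approach to optimal insulation (\textit{cf}.\ \cite{But88,BBN17}), one first lets $\eps\to0^+$ and afterwards optimizes $\dd$.

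If $\Gamma_I=\partial\Omega\in C^{1,1}$, the layer can be attached along the outward unit normal $n$. For positive Lipschitz continuous $\dd$, the limit is then a Robin problem; see Brezis, Caffarelli, and Friedman \cite{BCF80} and, for $\Gamma$-convergence, Acerbi and Buttazzo \cite{AB86}. On Lipschitz domains, Antil, Kaltenbach, and Kirk \cite{AKK} attach the layer along a Lipschitz continuous transversal unit vector field $k$. They prove (\textit{cf}.\ \cite[Thm.~5.1]{AKK}) that \eqref{intro:Eeps} $\Gamma$-converges to
\begin{align}\label{intro:E}
\tfrac12\|\nabla v\|_\Omega^2+\tfrac12\int_{\Gamma_I}\frac{v^2}{(\kn)\dd}\ds-(f,v)_\Omega\,,
\end{align}
provided that $\Gamma_I$ is piece-wise flat, $\dd$ is Lipschitz continuous, and $\dd\ge\dd_{\min}>0$. They expect that flatness is unnecessary and that their proof adapts to piece-wise $C^{1,1}$ boundaries (\textit{cf}.\ \cite[Rem.~5.5]{AKK}). Their later work on convection \cite{AKKconv} covers $C^{1,1}$ and piece-wise flat boundaries, and the nonlinear result in \cite{DO26} again takes $\dd$ positive and Lipschitz continuous. We refer to \cite{CNT26} for a survey, to \cite{BK87} for thicknesses that oscillate with $\eps$, and to \cite{ACNT24} for optimal thin layers under convection. For general families of layers, Buttazzo, Dal Maso, and Mosco \cite{BDM89} represent limits along subsequences by a capacitary measure on $\partial\Omega$.

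The hypotheses on $\dd$ matter for the application. For a given amount $m>0$ of material, \eqref{intro:E} is optimized over integrable $\dd\ge0$, and the optimum has the form
\begin{align}\label{intro:du}
\dd_u=\frac{m}{\|u\|_{1,\Gamma_I}}\frac{|u|}{\kn}\,.
\end{align}
Even on a polyhedron, this function may jump across edges, and it vanishes wherever $u$ does. One would therefore like to have \eqref{intro:E} for all Lipschitz domains and all $\dd$. We compute the limit in this generality and find that it is not always \eqref{intro:E}. The results are as follows.
\begin{enumerate}
\item \emph{The $\Gamma$-limit} (Theorem \ref{thm:main}). For every bounded Lipschitz domain and every measurable $\dd\ge0$, the whole family $\Gamma$-converges. The limit is \eqref{intro:E} with $\dd$ replaced by the supremum $\dd_*$ of its $H^1$-minorants, subject to $v=0$ quasi-everywhere on a set $Z_\dd$ whose part in $\Gamma_I$ is the zero set of $\dd_*$. In the language of \cite{BDM89}, this identifies the limit measure.
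\item \emph{The range of validity of \eqref{intro:E}} (Corollary \ref{cor:valid}, Remark \ref{rem:sharp}). On every Lipschitz domain, \eqref{intro:E} is the limit for all Lipschitz continuous $\dd\ge0$. This fails in $C^{0,\alpha}$ for each $\alpha<1$. If $\dd\ge\dd_{\min}>0$, then \eqref{intro:E} is the limit if and only if $\dd=\dd_*$, which holds for all lower semi-continuous $\dd$ and all $\dd\in H^1$.
\item \emph{Optimal layers} (Theorems \ref{thm:opt} and \ref{thm:fixed}). The least heat loss over all measurable layers of volume at most $\eps m$ converges to the optimal value of the limit problem, and almost optimal layers differ from $\Sigma_\eps^{\dd_u}$ by a volume $o(\eps)$. For $\Gamma_I=\partial\Omega$, the layer $\Sigma_\eps^{\dd_u}$ is itself asymptotically optimal on piece-wise $C^1$ and on convex domains. On some Lipschitz domains, no $\eps$-independent distribution is.
\end{enumerate}

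In \cite{AKK}, flatness serves to integrate along $n$ in the $\liminf$-estimate. We instead stretch the layer along $k$, as is customary in dimension reduction (\textit{cf}.\ \cite{LR95}), and show that weak limits of the stretched gradients are parallel to $n$. This only uses that $n$ is bounded and measurable. The envelope $\dd_*$ arises because almost every slice of a temperature parallel to $\Gamma_I$ is an $H^1$-function.

\textit{The plan of the paper is the following.} Sec.~\ref{sec:prelim} fixes notation and collects facts on transversal vector fields and capacity. Sec.~\ref{sec:model} sets up the model and its limit. Sec.~\ref{sec:tools} contains the technical tools, and Sec.~\ref{sec:gamma} the $\Gamma$-convergence result and the counterexamples. Sec.~\ref{sec:opt} treats optimal layers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions on the body, the boundary parts, and the data}

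Throughout, $\Omega\subseteq\R^d$, $d\ge2$, is a bounded (connected) Lipschitz domain. The insulated, Dirichlet, and Neumann boundaries $\Gamma_I\ne\emptyset$, $\Gamma_D$, and $\Gamma_N$ are disjoint, relatively open subsets of $\partial\Omega$ whose closures cover $\partial\Omega$. Nothing is assumed about the relative boundary $\partial\Gamma_I$. We fix $f\in L^2(\Omega)$, $g\in(H^{1/2}(\Gamma_N))^*$, and $u_D\in H^{1/2}(\Gamma_D)$, where $H^{1/2}(\gamma)$ is the space of restrictions to $\gamma$ of traces of $H^1(\Omega)$-functions.

\subsection{Notation}

As in \cite{AKK}, $\|\cdot\|_{p,\omega}$ is the norm of $L^p(\omega)$, $\|\cdot\|_\omega\coloneqq\|\cdot\|_{2,\omega}$, $(\cdot,\cdot)_\omega$ is the inner product of $L^2(\omega)$, and $|\omega|$ is the volume or surface measure of $\omega$. Constants $c$ are independent of $\eps$. The part of the energy that belongs to the body is, for $v\in H^1(\Omega)$,
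\begin{align*}
F(v)\coloneqq\begin{cases}\tfrac12\|\nabla v\|_\Omega^2-(f,v)_\Omega-\langle g,v\rangle_{H^{1/2}(\Gamma_N)}&\text{if }v=u_D\text{ a.e.\ on }\Gamma_D\,,\\+\infty&\text{else}\,.\end{cases}
\end{align*}
It is weakly lower semi-continuous. Moreover, since weak convergence and convergence of norms imply strong convergence,
\begin{align}\label{eq:strong}
v_j\rightharpoonup v\text{ in }H^1(\Omega)\,,\quad F(v_j)\to F(v)<+\infty\qquad\Longrightarrow\qquad v_j\to v\text{ in }H^1(\Omega)\,.
\end{align}

We set $Q\coloneqq\Gamma_I\times(0,+\infty)$ and $Q_T\coloneqq\Gamma_I\times(0,T)$, with points $(s,\tau)$. The spaces $H^1(\Gamma_I)$, $H^1(Q_T)$, and $H^1(Q)$ consist of the functions that are locally $H^1$ in Lipschitz charts and are square integrable together with their gradients. The tangential gradient is $\nabla_\Gamma$. If $w,\partial_\tau w\in L^2(Q_T)$, we take $w(s,\cdot)$ absolutely continuous for a.e.\ $s$, which defines the trace $w(\cdot,0)$. A \emph{cut-off} is a Lipschitz function $\eta\colon\Gamma_I\to[0,1]$ with compact support. Functions with compact support in $\Gamma_I$ are extended by zero to $\partial\Omega$. We use the conventions $0/0=0$ and $a/0=+\infty$ for $a>0$.

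\subsection{Transversal vector fields}

We fix $k\in(C^{0,1}(\partial\Omega))^d$ with $|k|=1$ and $\kn\ge\kappa>0$ a.e.\ on $\partial\Omega$. Such a field always exists (\textit{cf}.\ \cite[Cor.~2.13]{HMT07}). Let $\Phi(s,t)\coloneqq s+tk(s)$. The next lemma is known (\textit{cf}.\ \cite{HMT07} and \cite[Lem.~4.1]{AKK}); we include a short proof.

\begin{lemma}\label{lem:collar}
There is $t_0>0$ such that $\Phi$ is a bi-Lipschitz map from $\partial\Omega\times(-2t_0,2t_0)$ onto an open set, with $\Phi(s,t)\in\Omega$ if and only if $t<0$. Its Jacobian $J$ satisfies $|J(s,t)-(\kn)(s)|\le c|t|$ and $\kappa/2\le J\le2$ almost everywhere.
\end{lemma}

\begin{proof}
Near a boundary point $s_0$, after a rotation, $\Omega=\{\rho<0\}$ with $\rho(x)=x_d-\gamma(x_1,\dots,x_{d-1})$ and $\gamma$ Lipschitz. As $k$ is continuous, $k(s)\cdot\nabla\rho\ge\kappa/2$ a.e.\ near $s_0$, for all $s\in\partial\Omega$ near $s_0$. Mollifying $\rho$, we see that for small $|t|$, the number $\rho(\Phi(s,t))$ has the sign of $t$ and modulus at least $\kappa|t|/2$. Let $s,s'$ be near $s_0$ and $y\coloneqq\Phi(s,t-t')$. Then $\frac\kappa2|t-t'|\le|\rho(y)-\rho(s')|\le c|y-s'|$ and $y-s'=\Phi(s,t)-\Phi(s',t')+t'(k(s')-k(s))$. Hence
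\begin{align*}
|s-s'|+|t-t'|\le c|y-s'|\le c|\Phi(s,t)-\Phi(s',t')|+c|t'||s-s'|\,,
\end{align*}
and the last term can be absorbed if $t_0$ is small. By compactness, this covers all pairs with $|s-s'|<r$ for some $r>0$. For the other pairs, $|\Phi(s,t)-\Phi(s',t')|\ge r-4t_0$. Thus $\Phi$ is bi-Lipschitz for small $t_0$, and its image is open by invariance of domain. For a.e.\ $s$ and tangent vectors $\xi$ at $s$,
\begin{align}\label{eq:DPhi}
\mathrm{D}\Phi(s,t)(\xi,\lambda)=\xi+\lambda k(s)+t\,\mathrm{D}_\Gamma k(s)\xi\,.
\end{align}
The determinant is a polynomial in $t$ with bounded coefficients and has modulus $\kn$ at $t=0$. This gives the bounds on $J$, after decreasing $t_0$.
\end{proof}

We shall work in the collar $\cC\coloneqq\Phi(\Gamma_I\times(0,2t_0))$ and in the open set $U\coloneqq\Omega\cup\Gamma_I\cup\cC$. A function belongs to $H^1(U)$ if and only if it belongs to $H^1(\Omega)$ and $H^1(\cC)$ and its two traces on $\Gamma_I$ agree.

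\subsection{Capacity}

For $A\subseteq\R^d$, let $\capa(A)$ be the infimum of $\|p\|_{H^1(\R^d)}^2$ over all $p\ge0$ with $p\ge1$ a.e.\ in a neighborhood of $A$. Sets of capacity zero are called \emph{polar}, and \emph{quasi-everywhere} (q.e.) means outside a polar set. We use the following standard facts (\textit{cf}.\ \cite[Chs.~5, 6, 9]{AH96} and \cite[Sec.~3.3]{HP18}, together with the extension theorem).

Each $v\in H^1(\Omega)$ has a representative $\widetilde v$ on $\overline\Omega$, unique q.e., that is quasi-continuous, \textit{i.e.}, continuous after removing open sets of arbitrarily small capacity. On $\partial\Omega$, it represents the trace and depends only on the trace, so that $\widetilde\varphi$ is defined for $\varphi\in H^{1/2}(\partial\Omega)\supseteq H^1(\partial\Omega)$. An inequality between traces that holds a.e.\ on a relatively open set holds q.e.\ there. Convergence in $H^1(\Omega)$ or $H^{1/2}(\partial\Omega)$ implies q.e.\ convergence of a subsequence on $\overline\Omega$ or $\partial\Omega$, respectively. Sets of finite $(d-2)$-dimensional Hausdorff measure are polar, and sets of Hausdorff dimension larger than $d-2$ are not.

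\section{Model reduction for measurable distribution functions}\label{sec:model}

A \emph{layer} is a measurable set $\Sigma\subseteq\cC$. Its admissible temperatures, the heat loss, and the least heat loss are
\begin{gather*}
H(\Sigma)\coloneqq\{v\in H^1(U)\mid v=0\text{ a.e.\ in }\cC\setminus\Sigma\}\,,\\
E_\eps(v)\coloneqq F(v|_\Omega)+\tfrac\eps2\|\nabla v\|_\cC^2\,,\qquad e_\eps(\Sigma)\coloneqq\inf_{H(\Sigma)}E_\eps\,.
\end{gather*}
Note that $\nabla v=0$ a.e.\ in $\cC\setminus\Sigma$ for $v\in H(\Sigma)$. A measurable function $\dd\colon\Gamma_I\to[0,+\infty)$ generates the layers
\begin{align*}
\Sigma_\eps^\dd\coloneqq\big\{s+tk(s)\mid s\in\Gamma_I\,,\ 0<t<\min\{\eps\dd(s),t_0\}\big\}\,.
\end{align*}
The truncation at $t_0$ has no effect if $\dd$ is bounded and $\eps$ is small. By Lemma \ref{lem:collar} and dominated convergence, $|\Sigma_\eps^\dd|\to0$, and
\begin{align}\label{eq:volume}
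\tfrac1\eps|\Sigma_\eps^\dd|\to\|(\kn)\dd\|_{1,\Gamma_I}\quad(\eps\to0^+)\qquad\text{if }\dd\in L^1(\Gamma_I)\,.
\end{align}
For $v\in L^2(\R^d)$, we define
\begin{align}\label{eq:Ebar}
\overline E{}_\eps^\dd(v)\coloneqq\begin{cases}E_\eps(v\chi_{\Omega\cup\Sigma_\eps^\dd})&\text{if }v\chi_{\Omega\cup\Sigma_\eps^\dd}\in H^1(U)\,,\\+\infty&\text{else}\,.\end{cases}
\end{align}
If $\dd\ge\dd_{\min}>0$ is Lipschitz continuous and $\eps$ is small, this is the functional of \cite[Sec.~5]{AKK}. Indeed, the outer surface of the layer is then a Lipschitz graph in the coordinates $\Phi$, and an $H^1$-function has zero trace there exactly when its extension by zero is in $H^1$. The limit found in \cite{AKK} is
\begin{align*}
E^\dd(v)\coloneqq F(v)+\tfrac12\int_{\Gamma_I}\frac{v^2}{(\kn)\dd}\ds\,,\qquad v\in H^1(\Omega)\,.
\end{align*}
The general limit involves two further objects.

\begin{definition}[envelope]\label{def:envelope}
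Let $\cM_\dd$ be the set of bounded $\varphi\in H^1(\Gamma_I)$ with compact support and $0\le\varphi\le\dd$ a.e. Choose an $H^1$-dense sequence in $\cM_\dd$ and let $\varphi_j\in\cM_\dd$ be the maximum of its first $j$ members. The \emph{envelope} of $\dd$ and its \emph{zero set} are
\begin{align*}
\dd_*\coloneqq\sup_j\widetilde\varphi_j\,,\qquad N_\dd\coloneqq\{s\in\Gamma_I\mid\dd_*(s)=0\}\,.
\end{align*}
\end{definition}

By density, $\widetilde\varphi\le\dd_*$ q.e.\ for every $\varphi\in\cM_\dd$. Hence $\dd_*$ and $N_\dd$ do not depend on the chosen sequence, up to polar sets. Clearly $\dd_*\le\dd$ a.e. Considering $\eta\min\{\varphi_+,j\}$ with cut-offs $\eta$, we also get
\begin{align}\label{eq:minorant}
\varphi\in H^1_{\rm loc}(\Gamma_I)\,,\quad\varphi\le\dd\text{ a.e.}\qquad\Longrightarrow\qquad\varphi\le\dd_*\text{ a.e.}
\end{align}
Passing from $\dd$ to $\dd_*$ is the analogue, for functions, of passing from a measurable set to its largest quasi-open subset in shape optimization (\textit{cf}.\ \cite{HP18}).

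\begin{definition}[exposed set]\label{def:Z}
Let $W_\dd\coloneqq\{v|_\Omega\mid v\in H(\Sigma_\eps^\dd)\}$; this space does not depend on $\eps$ (Lemma~\ref{lem:W}). Choose an $H^1(\Omega)$-dense sequence $(z_j)$ in $W_\dd$. The \emph{exposed set} is
\begin{align*}
Z_\dd\coloneqq\{x\in\overline\Omega\mid\widetilde z_j(x)=0\text{ for all }j\}\,.
\end{align*}
\end{definition}

Lemma \ref{lem:Z} shows that $N_\dd\subseteq Z_\dd\subseteq N_\dd\cup\partial\Gamma_I$ up to polar sets. In particular, $Z_\dd$ is just $\{\dd_*=0\}$ if $\Gamma_I=\partial\Omega$ or if $\partial\Gamma_I$ has finite $(d-2)$-dimensional measure. The limit functional is
\begin{align}\label{eq:Estar}
E_*^\dd(v)\coloneqq\begin{cases}F(v)+\tfrac12\cR(v)&\text{if }\widetilde v=0\text{ q.e.\ on }Z_\dd\,,\\+\infty&\text{else}\,,\end{cases}\qquad\cR(v)\coloneqq\int_{\Gamma_I}\frac{v^2}{(\kn)\dd_*}\ds\,.
\end{align}
For $v\in L^2(\R^d)$, we let $\overline E{}_*^\dd(v)\coloneqq E_*^\dd(v|_\Omega)$ if $v|_\Omega\in H^1(\Omega)$, and $\overline E{}_*^\dd(v)\coloneqq+\infty$ otherwise.

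Finally, we recall the optimization problem of \cite{But88} in the form of \cite[Sec.~3]{AKK}. For $m>0$, let $\mathcal H_I^m$ be the set of non-negative $\dd\in L^1(\Gamma_I)$ with $\|(\kn)\dd\|_{1,\Gamma_I}=m$. By the Cauchy--Schwarz inequality, the minimum of $E^\dd(v)$ over $\dd\in\mathcal H_I^m$ is
\begin{align*}
I(v)\coloneqq F(v)+\tfrac1{2m}\|v\|_{1,\Gamma_I}^2\,.
\end{align*}
If $\|v\|_{1,\Gamma_I}>0$, it is attained at the function $\dd_v$ given by \eqref{intro:du}. The convex functional $I$ has a minimizer by the direct method. Since $E_*^\dd\ne E^\dd$ for some $\dd\in\mathcal H_I^m$, it has to be proved that $I$ describes the best layers for small $\eps$. This is done in Sec.~\ref{sec:opt}.

\section{Auxiliary technical tools}\label{sec:tools}

In this section, $\dd\colon\Gamma_I\to[0,+\infty)$ is measurable.

\subsection{Stretched variables}

To $v_\eps\in H^1(U)$ we associate, on $Q_{2t_0/\eps}$, the \emph{stretched temperature} and \emph{stretched gradient}
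\begin{align*}
w_\eps(s,\tau)\coloneqq v_\eps(\Phi(s,\eps\tau))\,,\qquad G_\eps(s,\tau)\coloneqq\eps(\nabla v_\eps)(\Phi(s,\eps\tau))\,.
\end{align*}
By Lemma \ref{lem:collar}, $w_\eps\in H^1(Q_{2t_0/\eps})$, $w_\eps(\cdot,0)=v_\eps$ on $\Gamma_I$, and
\begin{align}\label{eq:energy}
\eps\|\nabla v_\eps\|_\cC^2=\int_{Q_{2t_0/\eps}}|G_\eps|^2J(s,\eps\tau)\dtau\ds\,.
\end{align}
Define the bounded measurable matrix field $B$ on $\Gamma_I$ by $B\xi\coloneqq\xi-\frac{k\cdot\xi}{\kn}n$. For the transversal distance function, the next formula is \cite[Lem.~4.5]{AKK}.

\begin{lemma}\label{lem:gradient}
Almost everywhere, $\partial_\tau w_\eps=k\cdot G_\eps$ and $c^{-1}|G_\eps|\le|\partial_\tau w_\eps|+\eps|\nabla_\Gamma w_\eps|\le c|G_\eps|$. Moreover,
\begin{align}\label{eq:gradient}
\Big|G_\eps-\frac{\partial_\tau w_\eps}{\kn}\,n-\eps B\nabla_\Gamma w_\eps\Big|\le c\,\eps\tau|G_\eps|\,.
\end{align}
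\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $n^\perp$. The chain rule and \eqref{eq:DPhi} give $\partial_\tau w_\eps=k\cdot G_\eps$ and $\eps\nabla_\Gamma w_\eps=PG_\eps+\eps\tau(\mathrm D_\Gamma k)^\top G_\eps$. The two-sided bound holds because $\Phi$ is bi-Lipschitz. Since $Bn=0$, we have $G_\eps-\frac{k\cdot G_\eps}{\kn}n=BG_\eps=BPG_\eps$, and \eqref{eq:gradient} follows.
\end{proof}

\subsection{Equi-coercivity}

\begin{lemma}\label{lem:coercive}
Let either $\Sigma_\eps=\Sigma_\eps^\dd$, or let $\Sigma_\eps$ be any layers with $|\Sigma_\eps|\le\eps m$. Then, for all small $\eps$ and all $v_\eps\in H(\Sigma_\eps)$,
\begin{align}\label{eq:friedrichs}
\|v_\eps\|_{H^1(\Omega)}^2\le c\,\big\{\|\nabla v_\eps\|_\Omega^2+\eps\|\nabla v_\eps\|_\cC^2\big\}\,.
\end{align}
Consequently, if $E_\eps(v_\eps)$ is bounded from above, then $\|v_\eps\|_{H^1(\Omega)}$ and $\eps\|\nabla v_\eps\|_\cC^2$ are bounded.
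\end{lemma}

\begin{proof}
For $T>0$ and $\eps<t_0/T$, let $S_\eps$ be the set of $s\in\Gamma_I$ for which $\{\tau\in(0,T)\mid\Phi(s,\eps\tau)\notin\Sigma_\eps\}$ has positive length. In the first case, $S_\eps\supseteq\{\dd<T\}$. In the second, $|\Gamma_I\setminus S_\eps|\le2m/(\kappa T)$. So we can fix $T$ such that $|S_\eps|\ge|\Gamma_I|/2$. For a.e.\ $s\in S_\eps$, the function $w_\eps(s,\cdot)$ has a zero in $(0,T)$. Therefore
\begin{align*}
\|v_\eps\|_{S_\eps}^2\le T\|\partial_\tau w_\eps\|_{Q_T}^2\le\tfrac{2T}\kappa\,\eps\|\nabla v_\eps\|_\cC^2\,.
\end{align*}
Let $a_\eps$ be the mean of $v_\eps$ over $\Omega$. The Poincar\'e and trace inequalities bound $\|v_\eps-a_\eps\|_{H^1(\Omega)}$ and $\|v_\eps-a_\eps\|_{\partial\Omega}$ by $c\|\nabla v_\eps\|_\Omega$. Hence $|a_\eps||S_\eps|^{1/2}\le\|v_\eps\|_{S_\eps}+c\|\nabla v_\eps\|_\Omega$, and \eqref{eq:friedrichs} follows. The last claim follows by applying Young's inequality to the linear terms of $F$.
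\end{proof}

\subsection{Weak limits of stretched gradients}

The following lemma replaces the flatness assumption. For functions $w$ on $Q$, we write
\begin{align*}
\cD(w)\coloneqq\int_Q\frac{|\partial_\tau w|^2}{\kn}\dtau\ds\,.
\end{align*}

\begin{lemma}\label{lem:weak}
Suppose that, along a sequence $\eps\to0^+$, $v_\eps\in H^1(U)$, $v_\eps\rightharpoonup v$ in $H^1(\Omega)$, and $\eps\|\nabla v_\eps\|_\cC^2\to\Lambda<+\infty$. Then there are a subsequence and a function $w$ on $Q$ with $w(\cdot,0)=v$ on $\Gamma_I$ such that, for every $T>0$,
\begin{gather}
w_\eps\rightharpoonup w\,,\qquad\partial_\tau w_\eps\rightharpoonup\partial_\tau w\,,\qquad G_\eps\rightharpoonup\frac{\partial_\tau w}{\kn}\,n\qquad\text{in }L^2(Q_T)\,,\label{eq:weak}\\
\limsup_{\eps\to0^+}\int_{Q_T}(\kn)|G_\eps|^2\dtau\ds\le\Lambda\,.\label{eq:Lambda}
\end{gather}
In particular, $\cD(w)\le\Lambda$.
\end{lemma}

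\begin{proof}
By \eqref{eq:energy}, the $L^2$-norms of $G_\eps$ are bounded. Since $|J(s,\eps\tau)-\kn|\le c\eps T$ on $Q_T$, we get \eqref{eq:Lambda}. By Lemma \ref{lem:gradient}, along a diagonal subsequence, $\partial_\tau w_\eps\rightharpoonup q$ in $L^2(Q_T)$ for all $T$. Also $v_\eps\to v$ in $L^2(\Gamma_I)$ by compactness of the trace. Therefore $w_\eps=v_\eps|_{\Gamma_I}+\int_0^\tau\partial_\tau w_\eps$ converges weakly in each $L^2(Q_T)$ to $w\coloneqq v|_{\Gamma_I}+\int_0^\tau q$.

By Lemma \ref{lem:gradient}, $\eps w_\eps$ is bounded in $H^1(Q_T)$, and it tends to zero in $L^2(Q_T)$. Hence $\eps\nabla_\Gamma w_\eps\rightharpoonup0$ in $L^2(Q_T)$. As $B$ is bounded and independent of $\eps$, also $\eps B\nabla_\Gamma w_\eps\rightharpoonup0$. Now \eqref{eq:gradient} yields the last limit in \eqref{eq:weak}. Weak lower semi-continuity in \eqref{eq:Lambda} gives $\int_{Q_T}|\partial_\tau w|^2/(\kn)\le\Lambda$, and we let $T\to\infty$.
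\end{proof}

\subsection{Admissible temperatures and the envelope}

Let $X_\dd$ be the space of all $w\in H^1(Q)$ that vanish a.e.\ on $\{\tau>\min\{\dd(s),T\}\}$ for some $T=T(w)$.

\begin{lemma}\label{lem:W}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\eps>0$, a function $v\in H^1(\Omega)$ extends to an element of $H(\Sigma_\eps^\dd)$ if and only if $v=w(\cdot,0)$ on $\Gamma_I$ for some $w\in X_\dd$. Thus $W_\dd$ does not depend on $\eps$.
\item If $z\in W_\dd$, $v\in H^1(\Omega)$, and $|v|\le|z|$ a.e.\ on $\Gamma_I$, then $v\in W_\dd$.
\item If $\dd\ge\dd_{\min}>0$, then $W_\dd=H^1(\Omega)$.
\item Every $w\in X_\dd$ vanishes a.e.\ on $\{\tau>\dd_*(s)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The stretched temperature of an element of $H(\Sigma_\eps^\dd)$, extended by zero, lies in $X_\dd$. Conversely, given $w$, extend $v$ to $\cC$ by $\Phi(s,t)\mapsto w(s,t/\eps)(1-t/t_0)_+$.

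(ii) Let $\overline z\in H(\Sigma_\eps^\dd)$ and $\overline v\in H^1(\R^d)$ be extensions of $z$ and $v$. Extend $v$ to $\cC$ by $\max\{-|\overline z|,\min\{\overline v,|\overline z|\}\}$.

(iii) With $\delta\coloneqq\min\{\dd_{\min},t_0\}$, take $w(s,\tau)\coloneqq\overline v(\Phi(s,\tau))(1-\tau/\delta)_+$ in (i).

(iv) For a.e.\ $\tau>0$, the slice $w(\cdot,\tau)$ belongs to $H^1(\Gamma_I)$ and vanishes a.e.\ on $\{\dd<\tau\}$. Thus $\tau\min\{1,j|w(\cdot,\tau)|\}$ is an $H^1$-minorant of $\dd$ for every $j\in\mathbb N$. By \eqref{eq:minorant}, it is at most $\dd_*$. Letting $j\to\infty$ gives $\tau\le\dd_*$ a.e.\ on $\{w(\cdot,\tau)\ne0\}$. The claim follows from Fubini's theorem.
\end{proof}

\subsection{Least energy of a stretched temperature}

Suppose that $w(s,\cdot)$ is locally absolutely continuous on $[0,+\infty)$ for a.e.\ $s$, that $w(\cdot,0)=v$, and that $w=0$ a.e.\ on $\{\tau>\dd_*\}$. Then $v(s)^2\le\dd_*(s)\int_0^\infty|\partial_\tau w(s,\tau)|^2\dtau$ for a.e.\ $s$, so that
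\begin{align}\label{eq:poincare}
\cR(v)\le\cD(w)\,.
\end{align}
Equality holds for the affine profile $v(1-\tau/\dd_*)_+$ that underlies the recovery sequences in \cite{AB86,AKK}. This profile need not be in $H^1(Q)$, but its energy can be approached within $X_\dd$.

\begin{lemma}\label{lem:relax}
For every $v\in W_\dd$, there holds $\cR(v)=\inf\{\cD(w)\mid w\in X_\dd\,,\ w(\cdot,0)=v\}<+\infty$.
\end{lemma}

\begin{proof}
Fix $w^0\in X_\dd$ with $w^0(\cdot,0)=v$. Lemma \ref{lem:W}(iv) and \eqref{eq:poincare} show that $\cR(v)$ is finite and at most the infimum.

For the converse, assume first that $w^0$ is bounded. Let $\varphi_j$ be as in Definition \ref{def:envelope}, and put $\zeta_j\coloneqq\min\{1,(j\varphi_j-1)_+\}$. For $i\ge j$ and $\lambda\in(0,1)$, define
\begin{align*}
w(s,\tau)\coloneqq(1-\zeta_j(s))\,w^0(s,\tau)+\zeta_j(s)\,w^0(s,\lambda\tau)\Big(1-\frac{\tau}{\max\{\varphi_i(s),1/j\}}\Big)_+\,.
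\end{align*}
All factors are bounded and belong to $H^1(Q_T)$ for every $T$. On $\{\zeta_j>0\}$, we have $1/j<\varphi_i\le\dd$, and $\varphi_i$ is bounded. Hence $w\in X_\dd$, and clearly $w(\cdot,0)=v$.

As $\lambda\to0^+$, the functions $w^0(s,\lambda\tau)$ converge boundedly a.e.\ to $v(s)$, and their $\tau$-derivatives have norm $\lambda^{1/2}\|\partial_\tau w^0\|_Q\to0$. Thus
\begin{align*}
\partial_\tau w\to(1-\zeta_j)\,\partial_\tau w^0-\zeta_j\frac{v}{\varphi_i}\chi_{\{\tau<\varphi_i\}}\quad\text{in }L^2(Q)\,.
\end{align*}
By convexity of the square, the infimum is therefore at most
\begin{align*}
\int_Q(1-\zeta_j)\frac{|\partial_\tau w^0|^2}{\kn}\dtau\ds+\int_{\{\zeta_j>0\}}\frac{v^2}{(\kn)\varphi_i}\ds\,.
\end{align*}
Let $i\to\infty$. The second integrand is dominated by $jv^2/\kappa$, so the limit of the second term is at most $\cR(v)$. Then let $j\to\infty$. The first term tends to zero, since $\zeta_j\to1$ a.e.\ on $\{\dd_*>0\}$, while $\partial_\tau w^0=0$ a.e.\ on $\{\dd_*=0\}\times(0,+\infty)$ by Lemma \ref{lem:W}(iv).

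In general, let $w^M\in X_\dd$ and $v^M$ be the truncations of $w^0$ and $v$ at the levels $\pm M$. Add $w^0-w^M$ to the competitors just built for $v^M$. As $\cD^{1/2}$ is a semi-norm, the square root of the infimum is at most $\cR(v^M)^{1/2}+\cD(w^0-w^M)^{1/2}$. Here $\cR(v^M)\le\cR(v)$, and $\cD(w^0-w^M)\to0$ as $M\to\infty$.
\end{proof}

\subsection{The exposed set}

Part (i) of the next lemma is an instance of the description of closed ideals in Dirichlet spaces (\textit{cf}.\ \cite{Sto93}). We give a direct proof.

\begin{lemma}\label{lem:Z}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The closure of $W_\dd$ in $H^1(\Omega)$ is $V_\dd\coloneqq\{v\in H^1(\Omega)\mid\widetilde v=0\text{ q.e.\ on }Z_\dd\}$.
\item Up to polar sets, $N_\dd\subseteq Z_\dd\subseteq N_\dd\cup\partial\Gamma_I$.
\item If $\dd\ge\dd_{\min}>0$, then $Z_\dd$ is polar. If $\dd$ is continuous, then $N_\dd=\{\dd=0\}$ up to a polar set.
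\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $V_\dd$ is closed and contains all $z_j$, hence the closure of $W_\dd$. Conversely, let $v\in V_\dd$. By splitting into positive and negative parts, truncating, and scaling, we may assume $0\le v\le1$. Put $\psi_j\coloneqq j\sum_{i\le j}|\widetilde z_i|$, which lies in $W_\dd$ by Lemma \ref{lem:W}(ii).

Given $\delta>0$, choose an open set $O$ with $\capa(O)<\delta$ such that $\widetilde v$ and all $\widetilde z_i$ are continuous on the compact set $\overline\Omega\setminus O$, and $\widetilde v=0$ on $Z_\dd\setminus O$. The sets $\{\widetilde v<\delta+\psi_j\}\setminus O$ are relatively open in $\overline\Omega\setminus O$, increase with $j$, and cover $\overline\Omega\setminus O$. So one of them equals $\overline\Omega\setminus O$. Choose $p\ge0$ with $p\ge1$ a.e.\ in $O$ and $\|p\|_{H^1(\R^d)}^2<\delta$. Then $v_\delta\coloneqq(v-\delta-p)_+\le\psi_j$ a.e.\ in $\Omega$ for this $j$, and $v_\delta\in W_\dd$ by Lemma \ref{lem:W}(ii). Finally, $v_\delta\to v$ in $H^1(\Omega)$ as $\delta\to0^+$.

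(ii) The function $\dist(\cdot,\Gamma_I)$ belongs to $W_\dd$, so $Z_\dd\subseteq\overline\Gamma_I$ up to a polar set. Since $(\varphi_j(s)-\tau)_+\in X_\dd$, any $H^1(\Omega)$-extension of $\varphi_j$ belongs to $W_\dd$. Hence $\widetilde\varphi_j=0$ q.e.\ on $Z_\dd$ for all $j$, which is the second inclusion.

For the first, we show that every $z\in W_\dd$ vanishes q.e.\ on $N_\dd$. Let $z=w(\cdot,0)$ on $\Gamma_I$ with $w\in X_\dd$. Passing to $\min\{|z|,1\}$ and $\min\{|w|,1\}$, we may assume $0\le w\le1$. For a cut-off $\eta$ and $\delta>0$, the function $\varphi^\delta\coloneqq\eta\int_0^\delta w(\cdot,\tau)\dtau$ belongs to $\cM_\dd$, and so vanishes q.e.\ on $N_\dd$. Now $\eta w\in H^1(\partial\Omega\times(0,+\infty))$. By the trace theorem and continuity of translations, $\tau\mapsto\eta w(\cdot,\tau)$ is continuous from $[0,+\infty)$ to $H^{1/2}(\partial\Omega)$. Thus $\varphi^\delta/\delta\to\eta z$ in $H^{1/2}(\partial\Omega)$, and $\eta\widetilde z=0$ q.e.\ on $N_\dd$. Countably many cut-offs exhaust $\Gamma_I$.

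(iii) If $\dd\ge\dd_{\min}>0$, then $1\in W_\dd$, so $Z_\dd$ is polar by (i). Let $\dd$ be continuous. For every $\delta>0$, we have $\varphi_j\le\delta$ a.e., hence q.e., on the open set $\{\dd<\delta\}$. So $\dd_*=0$ q.e.\ on $\{\dd=0\}$. Near each point of $\{\dd>0\}$, a small multiple of a suitable cut-off is a positive minorant, so $\dd_*>0$ q.e.\ there.
\end{proof}

\section{$\Gamma$-convergence result}\label{sec:gamma}

We call $\dd$ \emph{compatible} with the Dirichlet datum if some $z\in W_\dd$ satisfies $z=u_D$ a.e.\ on $\Gamma_D$. This is automatic if $\Gamma_D=\emptyset$, if $u_D=0$, or if $\dd\ge\dd_{\min}>0$. If $\dd$ is not compatible, then $\overline E{}_\eps^\dd\equiv+\infty$ for every $\eps$, and the $\Gamma$-limit is $+\infty$. The main result covers all remaining cases.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain, and let $\dd\colon\Gamma_I\to[0,+\infty)$ be measurable and compatible. Then the functionals \eqref{eq:Ebar} and \eqref{eq:Estar} satisfy
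\begin{align*}
\Gamma(L^2(\R^d))\text{-}\lim_{\eps\to0^+}\overline E{}_\eps^\dd=\overline E{}_*^\dd\,.
\end{align*}
Moreover, $e_\eps(\Sigma_\eps^\dd)\to\min E_*^\dd$, and the minimizers of $E_\eps$ on $H(\Sigma_\eps^\dd)$ converge strongly in $H^1(\Omega)$ to the unique minimizer of $E_*^\dd$.
\end{theorem}

We prove the two estimates separately, beginning with the lower bound.

\begin{lemma}[$\liminf$-estimate]\label{lem:liminf}
Suppose that, along a sequence $\eps\to0^+$, $v_\eps\in H(\Sigma_\eps^\dd)$, $v_\eps\to v$ in $L^2(\Omega)$, and $\liminf E_\eps(v_\eps)<+\infty$. Then $v\in H^1(\Omega)$ and $\liminf E_\eps(v_\eps)\ge E_*^\dd(v)$.
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the lower limit. By Lemma \ref{lem:coercive}, we may assume that $v_\eps\rightharpoonup v$ in $H^1(\Omega)$ and $\eps\|\nabla v_\eps\|_\cC^2\to\Lambda<+\infty$. We have $v_\eps|_\Omega\in W_\dd\subseteq V_\dd$, and the closed subspace $V_\dd$ is weakly closed. So $v\in V_\dd$.

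Let $w$ be given by Lemma \ref{lem:weak}. By Lemma \ref{lem:W}(iv), each $w_\eps$ vanishes a.e.\ on $\{\tau>\dd_*\}$, and hence so does $w$. By \eqref{eq:poincare}, $\cR(v)\le\cD(w)\le\Lambda$. Together with $F(v)\le\liminf F(v_\eps)$, this proves the claim.
\end{proof}

\begin{lemma}[$\limsup$-estimate]\label{lem:limsup}
Let $\dd$ be compatible. For every $v\in L^2(\R^d)$, there are $v_\eps\to v$ in $L^2(\R^d)$ with $\limsup_{\eps\to0^+}\overline E{}_\eps^\dd(v_\eps)\le\overline E{}_*^\dd(v)$.
\end{lemma}

\begin{proof}
Let $E''(v)$ be the infimum of $\limsup\overline E{}_\eps^\dd(v_\eps)$ over all families $v_\eps\to v$. By the usual diagonal argument, this infimum is attained and $E''$ is lower semi-continuous on $L^2(\R^d)$. We may assume that $\overline E{}_*^\dd(v)<+\infty$.

\emph{Step 1: $v|_\Omega\in W_\dd$.} Let $w\in X_\dd$ with $w(\cdot,0)=v$ and $w=0$ for $\tau>T$. For $\eps<t_0/T$, set $v_\eps(\Phi(s,t))\coloneqq w(s,t/\eps)$ in $\Sigma_\eps^\dd$ and $v_\eps\coloneqq v$ elsewhere. Then
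\begin{align*}
\|v_\eps-v\|_{\R^d}\le(2\eps)^{1/2}\|w\|_Q+\|v\|_{\Sigma_\eps^\dd}\to0\,.
\end{align*}
The function $v_\eps\chi_{\Omega\cup\Sigma_\eps^\dd}$ belongs to $H^1(U)$, and its stretched temperature is $w$ for all $\eps$. By Lemma~\ref{lem:gradient}, its stretched gradient vanishes outside $Q_T$ and converges strongly in $L^2(Q_T)$ to $\frac{\partial_\tau w}{\kn}n$. By \eqref{eq:energy}, $\overline E{}_\eps^\dd(v_\eps)\to F(v)+\frac12\cD(w)$. Taking the infimum over $w$ and using Lemma \ref{lem:relax}, we obtain $E''(v)\le F(v)+\frac12\cR(v)$.

\emph{Step 2: $v|_\Omega\in V_\dd$.} Let $z\in W_\dd$ with $z=u_D$ on $\Gamma_D$, and put $y\coloneqq v|_\Omega-z\in V_\dd$. By Lemma \ref{lem:Z}(i), there are $y_j'\in W_\dd$ with $y_j'\to y$ in $H^1(\Omega)$. The functions
\begin{align*}
y_j\coloneqq\max\{-|y_j'|,\min\{y,|y_j'|\}\}
\end{align*}
converge to $y$ in $H^1(\Omega)$, since the lattice operations are continuous. They belong to $W_\dd$ because $|y_j|\le|y_j'|$, and they vanish on $\Gamma_D$ because $|y_j|\le|y|$. Let $v_j\coloneqq z+y_j$ in $\Omega$ and $v_j\coloneqq v$ outside $\Omega$. Then $v_j\to v$ in $L^2(\R^d)$ and $F(v_j)\to F(v)$. On $\Gamma_I$, we have $|v_j|\le2|z|+|v|$, and $\cR(z)<+\infty$ by Lemma \ref{lem:relax}. Dominated convergence gives $\cR(v_j)\to\cR(v)$. By Step 1, $E''(v)\le\liminf_jE''(v_j)\le F(v)+\frac12\cR(v)$.
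\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:liminf}, applied to $v_\eps\chi_{\Omega\cup\Sigma_\eps^\dd}$, and Lemma \ref{lem:limsup} give the $\Gamma$-convergence.

Integration along $k$ shows that $\|v\|_\cC\le c\{\|v\|_{\Gamma_I}+\|\nabla v\|_\cC\}$. By \eqref{eq:friedrichs}, for each small $\eps$, the quadratic part of $E_\eps$ is therefore coercive on $H(\Sigma_\eps^\dd)$, and there is a unique minimizer $u_\eps$. By Lemma~\ref{lem:limsup}, $\limsup E_\eps(u_\eps)\le\inf E_*^\dd$, which is finite by compatibility and Lemma \ref{lem:relax}. By Lemmas \ref{lem:coercive} and~\ref{lem:liminf}, every sequence $\eps\to0^+$ has a subsequence along which $u_\eps\rightharpoonup u$ in $H^1(\Omega)$, where $u$ minimizes $E_*^\dd$ and $E_\eps(u_\eps)\to E_*^\dd(u)$. The proof of Lemma \ref{lem:liminf} bounds the two summands of $E_\eps$ from below separately. Hence $F(u_\eps)\to F(u)$, and \eqref{eq:strong} gives strong convergence. The minimizer $u$ is unique, since $\|\nabla v\|_\Omega^2+\cR(v)=0$ only for $v=0$.
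\end{proof}

We now determine when the limit has the form known from \cite{AB86,AKK}.

\begin{corollary}\label{cor:valid}
Let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\dd\ge\dd_{\min}>0$ be measurable. Then the $\Gamma$-limit is given by $E^\dd$ if and only if $\dd_*=\dd$ a.e.
\item There holds $\dd_*=\dd$ a.e.\ if $\dd\in H^1_{\rm loc}(\Gamma_I)$, or if the restriction of $\dd$ to some set of full measure is lower semi-continuous.
\item For every Lipschitz continuous $\dd\ge0$, the $\Gamma$-limit is given by $E^\dd$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Here $\dd$ is compatible and $Z_\dd$ is polar, so $E_*^\dd=E^{\dd_*}$. Also $\dd_*\ge\dd_{\min}$, so $\cR$ is finite. Suppose that $A\coloneqq\{\dd_*<\dd\}$ has positive measure. Take $z$ with $F(z)<+\infty$ and a Lipschitz function $y$ that is positive on $\Gamma_I$ and zero on $\Gamma_D$. At least one of $z$ and $z+y$ does not vanish a.e.\ on $A$, and there $E^{\dd_*}>E^\dd$.

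(ii) The first case is \eqref{eq:minorant}. If $\dd|_S$ is lower semi-continuous and $S$ has full measure, the Lipschitz functions $s\mapsto\inf_{s'\in S}\{\dd(s')+j|s-s'|\}$ increase to $\dd$ on $S$, and \eqref{eq:minorant} applies to each of them.

(iii) By (ii), $\dd_*=\dd$ a.e. It suffices to show that $\cR(v)<+\infty$ implies $v\in W_\dd$. Indeed, the constraint in \eqref{eq:Estar} is then redundant, and $E^\dd\equiv+\infty$ if $\dd$ is not compatible. As in Lemma \ref{lem:W}(iii), choose $\widehat v\in H^1(Q)$ with $\widehat v(\cdot,0)=v$. For $\delta\in(0,1)$, let $w^\delta\coloneqq\widehat v\,(1-\tau/(\dd+\delta))_+$. The gradient of the second factor is bounded by $c(\dd+\delta)^{-1}\chi_{\{\tau<\dd+\delta\}}$. From $\widehat v(s,\tau)^2\le2v(s)^2+2\tau\|\partial_\tau\widehat v(s,\cdot)\|_{(0,\infty)}^2$, we get
\begin{align*}
\int_{\Gamma_I}\int_0^{\dd+\delta}\frac{\widehat v^{\,2}}{(\dd+\delta)^2}\dtau\ds\le2\cR(v)+\|\partial_\tau\widehat v\|_Q^2\,.
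\end{align*}
Thus $w^\delta$ is bounded in $H^1(Q)$. Any weak limit as $\delta\to0^+$ lies in $X_\dd$ and has trace $v$.
\end{proof}

\begin{remark}[necessity of the envelope and of the exposed set]\label{rem:sharp}
Let $\Omega=(-2,2)^{d-1}\times(-1,0)$ and $\Gamma_I=\partial\Omega$. We regard $Y\coloneqq[0,1]^{d-1}$ as a subset of the upper face.
\begin{enumerate}[label=(\roman*)]
\item \emph{Boundedness and positivity of $\dd$ do not suffice.} Let $K\subseteq[0,1]$ be compact, nowhere dense, and of positive length, and let $\dd\coloneqq1+\chi_{K\times[0,1]^{d-2}}$. On almost every line in the upper face parallel to the first axis, a function $\varphi\in\cM_\dd$ is continuous and at most $1$ on a dense set. Hence $\dd_*=1$ a.e. The additional material has volume of order $\eps$ and no effect on the limit.

\item \emph{For $d\ge3$, $H^1$ cannot be replaced by $H^{1,p}$, $p<2$, in Corollary \ref{cor:valid}(ii).} Divide $[0,1]^2$ into $j^2$ equal squares, let $L_j$ be the set of their centers, and put $\psi_j\coloneqq\min\{1,(2-e^j\dist(\cdot,L_j))_+\}$. Then $\|\psi_j\|_{H^{1,p}(\R^2)}^p\le cj^2e^{-(2-p)j}$. Hence $\psi\coloneqq\sup_{j\ge j_0}\psi_j\in H^{1,p}(\R^2)$ for all $p<2$, and $|\{\psi>0\}|<1$ for large $j_0$. Let $\dd(s)\coloneqq2-\eta(s)\psi(s_1,s_2)$, where $\eta$ is a cut-off supported in the upper face with $\eta=1$ on $Y$.

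If an $H^1$-function $y$ on a square of side $h$ vanishes on the concentric disc of radius $r<h/2$, then integration along rays gives $\|y\|^2\le h^2\log(h/r)\|\nabla y\|^2$. Applying this on two-dimensional slices with $h=1/j$ and $r=e^{-j}$, we find $\|(\varphi-1)_+\|_Y^2\le j^{-1}\|\nabla_\Gamma\varphi\|_Y^2$ for all $\varphi\in\cM_\dd$ and $j\ge j_0$. So $\dd_*=1$ a.e.\ on $Y$, while $\dd=2$ on a subset of $Y$ of positive measure. This is the crushed ice mechanism of \cite{RT75}.

\item \emph{$C^{0,1}$ cannot be replaced by $C^{0,\alpha}$, $\alpha\in(0,1)$, in Corollary \ref{cor:valid}(iii).} Let $K\subseteq[0,1]$ be a self-similar Cantor set of dimension $\beta\in(0,1-\alpha)$, $Z\coloneqq K\times[0,1]^{d-2}$, and $\dd\coloneqq\dist(\cdot,Z)^\alpha$. Then $\dd\in C^{0,\alpha}(\partial\Omega)$ and $\dd_*=\dd>0$ a.e. The $r$-neighborhood of $Z$ in $\partial\Omega$ has measure at most $cr^{1-\beta}$, so $1/\dd\in L^1(\partial\Omega)$ and $E^\dd(1)<+\infty$. However, $Z_\dd=Z$ up to a polar set by Lemma \ref{lem:Z}, and $Z$ has Hausdorff dimension $d-2+\beta$. Hence $E_*^\dd(1)=+\infty$.
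\end{enumerate}
\end{remark}

\section{Convergence of optimal layers}\label{sec:opt}

We now optimize before passing to the limit. For fixed $\eps$, this is a free boundary problem with a volume constraint, of the type studied in \cite{AAC86}. The competing layers need not be subgraphs, and they need not have thickness of order $\eps$.

\begin{theorem}\label{thm:opt}
Let $\Omega$ be a bounded Lipschitz domain and $m>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There holds $\inf\{e_\eps(\Sigma)\mid\Sigma\subseteq\cC\text{ measurable}\,,\ |\Sigma|\le\eps m\}\to\min I$ as $\eps\to0^+$.
\item Suppose that, along a sequence $\eps\to0^+$, $|\Sigma_\eps|\le\eps m$, $v_\eps\in H(\Sigma_\eps)$, and $E_\eps(v_\eps)\to\min I$. Then a subsequence of $(v_\eps)$ converges strongly in $H^1(\Omega)$ to a minimizer $u$ of $I$. If $\|u\|_{1,\Gamma_I}>0$, then along this subsequence
\begin{align*}
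\tfrac1\eps\,\big|\Sigma_\eps\mathbin{\triangle}\Sigma_\eps^{\dd_u}\big|\to0\,.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: upper bound.} Let $u$ minimize $I$, and let $\dd_0$ be the constant element of $\mathcal H_I^m$. If $u=0$ on $\Gamma_I$, put $\dd_u\coloneqq\dd_0$. For $\delta\in(0,\frac12)$, the function $\dd^\delta\coloneqq(1-2\delta)\dd_u+\delta\dd_0$ satisfies
\begin{align*}
\|(\kn)\dd^\delta\|_{1,\Gamma_I}=(1-\delta)m\,,\qquad E^{\dd^\delta}(u)\le F(u)+\frac{\|u\|_{1,\Gamma_I}^2}{2m(1-2\delta)}\,.
\end{align*}
Approximate $\dd^\delta$ in $L^1(\Gamma_I)$ and a.e.\ by Lipschitz functions $\dd_j\ge\delta\dd_0$. By dominated convergence, $E^{\dd_j}(u)\to E^{\dd^\delta}(u)$. For fixed large $j$, \eqref{eq:volume} gives $|\Sigma_\eps^{\dd_j}|\le\eps m$ for small $\eps$. By Theorem \ref{thm:main} and Corollary \ref{cor:valid}, $\lim_\eps e_\eps(\Sigma_\eps^{\dd_j})\le E^{\dd_j}(u)$. Letting $j\to\infty$ and $\delta\to0^+$, we see that the upper limit in (i) is at most $\min I$.

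\emph{Step 2: lower bound.} Let $|\Sigma_\eps|\le\eps m$ and $v_\eps\in H(\Sigma_\eps)$, with $E_\eps(v_\eps)$ bounded from above along a sequence. By Lemma \ref{lem:coercive}, after passing to a subsequence, the hypotheses and conclusions of Lemma~\ref{lem:weak} hold with some $v$, $\Lambda$, and $w$. Let $\theta_\eps(s,\tau)\coloneqq\chi_{\Sigma_\eps}(\Phi(s,\eps\tau))$ for $\eps\tau<2t_0$, and $\theta_\eps\coloneqq0$ otherwise. Then $w_\eps=\theta_\eps w_\eps$ and $G_\eps=\theta_\eps G_\eps$. We may assume that $\theta_\eps\to\theta$ weakly-$*$ in $L^\infty(Q)$. The volume constraint gives $\int_{Q_T}\theta_\eps J(s,\eps\tau)\le m$ for each $T$ and small $\eps$, whence
\begin{align}\label{eq:theta}
\int_Q(\kn)\,\theta\dtau\ds\le m\,.
\end{align}

We first show that $w$ decays. By \eqref{eq:energy}, $\|w_\eps(\cdot,\tau)\|_{\Gamma_I}^2\le c(1+\tau)$, so $\|w_\eps\|_{Q_{2T}}\le cT$ for $T\ge1$, with $c$ independent of $T$. The Cauchy--Schwarz inequality yields
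\begin{align*}
\frac1T\int_{Q_{2T}\setminus Q_T}|w|\dtau\ds\le\liminf_{\eps\to0^+}\frac1T\int_{Q_{2T}\setminus Q_T}\theta_\eps|w_\eps|\dtau\ds\le c\,\Big(\int_{Q\setminus Q_T}\theta\dtau\ds\Big)^{1/2}\,.
\end{align*}
By \eqref{eq:theta}, the right-hand side tends to zero as $T\to\infty$. Hence there are $T_i\to\infty$ with $\|w(\cdot,T_i)\|_{1,\Gamma_I}\to0$.

Let $\mu\coloneqq\|v\|_{1,\Gamma_I}/m$. On $\Gamma_I$, let $\sigma\coloneqq1$ where $v\ge0$ and $\sigma\coloneqq-1$ elsewhere. Consider the non-decreasing function
\begin{align*}
\omega(T)\coloneqq\limsup_{\eps\to0^+}\int_{Q_T}(\kn)\,|G_\eps+\mu\sigma\theta_\eps n|^2\dtau\ds\,.
\end{align*}
Expanding the square and using $\theta_\eps G_\eps=G_\eps$, \eqref{eq:weak}, \eqref{eq:Lambda}, and \eqref{eq:theta}, we find
\begin{align*}
\omega(T)\le\Lambda+2\mu\int_{Q_T}\sigma\,\partial_\tau w\dtau\ds+\mu^2m\le\Lambda-\tfrac1m\|v\|_{1,\Gamma_I}^2+2\mu\|w(\cdot,T)\|_{1,\Gamma_I}\,.
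\end{align*}
Taking $T=T_i\to\infty$ and using monotonicity, we arrive at
\begin{align}\label{eq:defect}
0\le\omega(T)\le\Lambda-\tfrac1m\|v\|_{1,\Gamma_I}^2\qquad\text{for all }T>0\,.
\end{align}
Therefore $\liminf E_\eps(v_\eps)\ge F(v)+\frac12\Lambda\ge I(v)\ge\min I$. Together with Step 1, this proves (i).

\emph{Step 3: shape of the layers.} In the situation of (ii), the last three inequalities are equalities. So $u\coloneqq v$ minimizes $I$, $\Lambda=\|u\|_{1,\Gamma_I}^2/m$, and $F(v_\eps)\to F(u)$. Strong convergence follows from \eqref{eq:strong}.

Let $\mu>0$, so that $\dd_u=|u|/(\mu\,\kn)$. By \eqref{eq:defect}, $\omega\equiv0$. Taking the inner product with $k$, we get $r_\eps\coloneqq\partial_\tau w_\eps+\mu\sigma\theta_\eps(\kn)\to0$ in every $L^2(Q_T)$. Since $\theta_\eps\le1$,
\begin{align*}
\sigma(s)w_\eps(s,\tau)\ge\sigma(s)v_\eps(s)-\mu(\kn)(s)\,\tau-\int_0^\tau|r_\eps(s,\tau')|\,\mathrm d\tau'\,.
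\end{align*}
The right-hand side converges in $L^2(Q_T)$ to $\mu(\kn)(\dd_u-\tau)$, which is positive on $A\coloneqq\{\tau<\dd_u(s)\}$. As $\theta_\eps=1$ a.e.\ where $w_\eps\ne0$, it follows that $\theta_\eps\to1$ in measure on $A\cap Q_T$ for all $T$. The set $A$ has finite measure, so
\begin{align*}
|\Sigma_\eps^{\dd_u}\setminus\Sigma_\eps|\le2\eps\int_A(1-\theta_\eps)\dtau\ds=o(\eps)\,.
\end{align*}
By \eqref{eq:volume}, $|\Sigma_\eps|\le\eps m=|\Sigma_\eps^{\dd_u}|+o(\eps)$. Hence $|\Sigma_\eps\setminus\Sigma_\eps^{\dd_u}|=o(\eps)$ as well.
\end{proof}

Closeness in volume does not imply closeness of the heat loss, so it remains to ask whether $\Sigma_\eps^{\dd_u}$ is itself a good layer. We call $\dd\in\mathcal H_I^m$ \emph{asymptotically optimal} if $e_\eps(\Sigma_\eps^\dd)\to\min I$. We use the regularity theorem of Ne\v cas (\textit{cf}.\ \cite[Thm.~4.24]{McL00}): on a bounded Lipschitz domain, if $y\in H^1(\Omega)$ has $\Delta y\in L^2(\Omega)$ and weak normal derivative in $L^2(\partial\Omega)$, then its trace lies in $H^1(\partial\Omega)$.

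\begin{theorem}\label{thm:fixed}
Let $\Gamma_D=\emptyset$ or $u_D=0$, let $\partial\Gamma_I$ be polar, and suppose that no minimizer of $I$ vanishes a.e.\ on $\Gamma_I$. Put $b\coloneqq1/(\kn)$, with envelope $b_*$. Then $\dd\in\mathcal H_I^m$ is asymptotically optimal if and only if $\dd=\dd_u$ for a minimizer $u$ of $I$ and
\begin{align}\label{eq:criterion}
b_*=b\quad\text{a.e.\ on }\{s\in\Gamma_I\mid u(s)\ne0\}\,.
\end{align}
Condition \eqref{eq:criterion} holds if the restriction of $n$ to a subset of $\Gamma_I$ of full measure is continuous, in particular if $\Gamma_I$ is piece-wise $C^1$ or $\Omega$ is convex.
\end{theorem}

\begin{proof}
\emph{Step 1: the envelope of $\dd_u$.} Let $u$ minimize $I$ and $\mu\coloneqq\|u\|_{1,\Gamma_I}/m$, so that $\mu\dd_u=|u|b$. Let $y\in H^1(\Omega)$ vanish on $\partial\Omega\setminus\Gamma_I$. From $I(u\pm\lambda y)\ge I(u)$ and $\lambda\to0^+$, we get $|(\nabla u,\nabla y)_\Omega-(f,y)_\Omega|\le\mu\|y\|_{1,\Gamma_I}$. By the Hahn--Banach theorem, there is $q\in L^\infty(\Gamma_I)$ with $(\nabla u,\nabla y)_\Omega=(f,y)_\Omega+(q,y)_{\Gamma_I}$ for all such $y$. If $\xi\in C_c^\infty(\R^d)$ and $\operatorname{supp}\xi\cap\partial\Omega\subseteq\Gamma_I$, it follows that, for all $z\in H^1(\Omega)$,
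\begin{align*}
(\nabla(\xi u),\nabla z)_\Omega=(\xi f-2\nabla\xi\cdot\nabla u-u\Delta\xi,z)_\Omega+(\xi q+u\nabla\xi\cdot n,z)_{\Gamma_I}\,.
\end{align*}
By Ne\v cas' theorem, $u\in H^1_{\rm loc}(\Gamma_I)$.

If $\varphi\in\cM_b$, then $\varphi\min\{|u|,j\}/\mu\in\cM_{\dd_u}$ for all $j$. If $\varphi\in\cM_{\dd_u}$, then $\mu\varphi/(|u|+\delta)\in\cM_b$ for all $\delta>0$. Letting $j\to\infty$ and $\delta\to0^+$, we conclude that
\begin{align}\label{eq:envelope_du}
\mu\,(\dd_u)_*=|u|\,b_*\quad\text{a.e.\ on }\Gamma_I\,.
\end{align}
Since $b\ge1$, we also have $\eta\min\{|u|,1\}/\mu\in\cM_{\dd_u}$ for every cut-off $\eta$. Hence $\widetilde u=0$ q.e.\ on $N_{\dd_u}$, and thus on $Z_{\dd_u}$ by Lemma \ref{lem:Z}(ii).

\emph{Step 2: the equivalence.} Every $\dd\in\mathcal H_I^m$ is compatible. By Theorem \ref{thm:main}, it is asymptotically optimal if and only if $\min E_*^\dd=\min I$. Whenever $\cR(v)<+\infty$, the Cauchy--Schwarz inequality gives
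\begin{align}\label{eq:CS}
\|v\|_{1,\Gamma_I}^2\le\cR(v)\,\|(\kn)\dd_*\|_{1,\Gamma_I}\le m\,\cR(v)\,,
\end{align}
so $E_*^\dd\ge I$. If the minima agree, the minimizer $u$ of $E_*^\dd$ minimizes $I$, and equality holds throughout \eqref{eq:CS} for $v=u$. As $\|u\|_{1,\Gamma_I}>0$, this forces $\dd_*=\dd$ a.e.\ and $(\kn)\dd$ to be proportional to $|u|$. Thus $\dd=\dd_u$, and \eqref{eq:criterion} follows from \eqref{eq:envelope_du}. Conversely, if $\dd=\dd_u$ and \eqref{eq:criterion} holds, then Step 1 gives $E_*^\dd(u)=E^{\dd_u}(u)=I(u)$. The last assertion follows from Corollary \ref{cor:valid}(ii), applied to $b$.
\end{proof}

\begin{remark}[a body without an asymptotically optimal distribution]
Let $d=2$, and let $K\subseteq(0,\pi)$ be compact, nowhere dense, and of positive length. In polar coordinates, let
\begin{align*}
\Omega\coloneqq\{r<\rho(\vartheta)\}\,,\qquad\rho(\vartheta)\coloneqq1+\int_0^\vartheta(\chi_K-\chi_{K+\pi})\,\mathrm d\vartheta'\,,\qquad k(x)\coloneqq\frac{x}{|x|}\,,
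\end{align*}
with $\Gamma_I=\partial\Omega$ and $f=1$. Then $b=(1+(\rho'/\rho)^2)^{1/2}$ equals $1$ on an open dense set and exceeds $1$ on a set of positive measure. Functions in $H^1(\partial\Omega)$ are continuous, so $b_*=1$.

Let $u$ solve $-\Delta u=1$ in $\Omega$ and $\nabla u\cdot n=-\mu$ on $\partial\Omega$, where $\mu\coloneqq|\Omega|/|\partial\Omega|$. By Ne\v cas' theorem, its trace is continuous. For every large $m$, we can therefore choose the additive constant so that $u>0$ on $\partial\Omega$ and $\|u\|_{1,\partial\Omega}=\mu m$. By convexity, for all $v\in H^1(\Omega)$,
\begin{align*}
I(v)-I(u)\ge(\nabla u,\nabla(v-u))_\Omega-(1,v-u)_\Omega+\mu\,(1,v-u)_{\partial\Omega}=0\,.
\end{align*}
So $u$ minimizes $I$. It is the only minimizer, because minimizers differ by constants and $a\mapsto I(u+a)$ is convex, and strictly convex near $0$. Since \eqref{eq:criterion} fails, $\lim_{\eps\to0^+}e_\eps(\Sigma_\eps^\dd)>\min I$ for every $\dd\in\mathcal H_I^m$, including $\dd=\dd_u$. On this body, the optimal value in Theorem \ref{thm:opt} is reached only by letting the distribution vary with $\eps$, as in Step 1 of its proof.
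\end{remark}

\end{document}
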